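# The Second-Order Term in Online Job Assignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online job assignment, jobs with reward rates in $[1,R]$ and durations in $[1,D]$ are assigned to reusable servers. For large capacities, the optimal competitive ratio was known to lie between $\ln(RD)$ and $\ln(RD)+2\ln\ln\max(R,D)+O(1)$. We determine it up to an absolute additive constant whenever $R\ge\ln^2D$. It is $\ln(RD)+\ln\ln D+\ln\ln R$ for real durations and $\ln(RD)+\ln\ln D$ for integer durations. The bounds hold for all capacities, including capacity one. We also show that a term of order $\ln\ln D$ is unavoidable for every fixed $R>1$.

## 1. Problem and results

We use the model of Ekbatani, Feng, Kash and Niazadeh [1]. Server $i$ has capacity $c_i\in\mathbb N$. Jobs are revealed one by one at times $0\le t_1\le t_2\le\cdots$. For each compatible server $i$, job $j$ has a rate $r_{ij}\in[1,R]$ and a duration $d_{ij}\in[1,D]$.

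Each job must be assigned or rejected immediately and irrevocably. Assigning $j$ to $i$ earns the value $v_{ij}=r_{ij}d_{ij}$ and occupies one unit of $i$ during $[t_j,t_j+d_{ij})$. The algorithm knows $R$ and $D$. It is $\Gamma$-competitive if $\mathrm{OPT}\le\Gamma\,\mathbb E[\mathrm{ALG}]$ on every finite instance.

In the *integer model* durations are integers, and in the *real model* they need not be. Arrival times are real in both. Write $\mathcal L(x)=\ln(1+\ln x)$ and $R\vee D=\max(R,D)$.

### Previous results

The main theorem of [1] was improved for real durations by Chen, Wang, Zhou and Zhou [2], who also allow rewards that are only locally bounded. The table shows the term added to $\ln(RD)$, omitting constants.

| | Integer model | Real model | Capacities |
|---|---|---|---|
| Upper bound [1] | $\mathcal L(R\vee D)$ | $3\mathcal L(R\vee D)$ | large |
| Upper bound [2] | $\mathcal L(R\vee D)$ | $2\mathcal L(R\vee D)$ | large |
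| Lower bound [1, 2] | $0$ | $0$ | any |
| **New upper bound** | $\mathcal L(D)$ | $\mathcal L(D)+\mathcal L(R)$ | any |
| **New lower bound** ($R\ge\ln^2D$, $D>1$) | $\mathcal L(D)$ | $\mathcal L(D)+\mathcal L(R)$ | any |

For $R=1$ and large capacities, [1] obtains $\ln D+4$. Nearly optimal ratios for small capacities are posed as an open problem in [1], and some special cases are known. Nekouyan, Sun, Boutaba and Tan [3] treat one server with either a fixed duration or a fixed rate. Cheng [4] settles unit capacities with a common duration and a fixed reward for each server.

### New results

**Theorem 1.** For all $R,D\ge1$ and all capacities, there is a randomized algorithm with competitive ratio at most
$$\ln(RD)+\mathcal L(D)+10\quad\text{in the integer model,}$$
$$\ln(RD)+\mathcal L(D)+\mathcal L(R)+15\quad\text{in the real model.}$$
A deterministic algorithm achieves the same bound if every capacity is at least the square of that bound.

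**Theorem 2.** There is an absolute constant $C$ with the following property. Let $R\ge\ln^2D$, and consider a single server of any capacity. Every online algorithm, even a randomized or fractional one, has competitive ratio at least
$$\ln(RD)+\mathcal L(D)-C\quad\text{in the integer model,}$$
$$\ln(RD)+\mathcal L(D)+\mathcal L(R)-C\quad\text{in the real model with }D>1.$$

**Theorem 3.** For every $R_0>1$ there are $c_0,C_0>0$ with the following property. For all $R\ge R_0$ and $D\ge1$, every online algorithm has competitive ratio at least $\ln(RD)+c_0\mathcal L(D)-C_0$. This holds already in the integer model, for a single server of any capacity.

Thus $\ln(RD)+O(1)$ is impossible in general, and real durations are harder than integer durations by an unbounded additive amount. For all $R\ge2$ and $D>1$, the second-order terms in Theorem 1 have the right order. We do not determine the exact coefficient of $\ln\ln D$ when $1<R<\ln^2D$. The lower bounds apply to the more general model of [2], but Theorem 1 is claimed only for the model of [1].

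### Methods

Multiplicative prices and their primal-dual analysis go back to [5, 6]. From [1] we take the pricing of future load, the unit-spaced inspection times for integer durations, and the comparison with the schedule of one offline unit. The new ingredients are an endpoint term in the price and an update that depends on the job's own rate and duration. Our rounding divides by the probability that a unit is free, which is a standard device. A unit-by-unit rounding for one server appears in [3].

Earlier lower bounds present one sequence of jobs of increasing value [7, 8, 1, 2]. We nest such sequences. The load left behind by one sequence lets later ones drain the algorithm's surplus. The algorithm must therefore keep extra surplus, and this costs capacity.

## 2. Proof of Theorem 1

### 2.1 A token procedure

Put $\eta=1/(64\ln(eD))$. In the real model put $\varepsilon=\kappa=1/(64\ln(eR))$. In the integer model put $\varepsilon=0$ and $\kappa=1$. Let
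$$\Lambda=\ln\frac{2RD}{\kappa\eta}>4 .$$
In each model, $\Lambda+5$ is at most the bound in Theorem 1.

For a nonnegative, nonincreasing step function $f$ on $[0,\infty)$ with bounded support, define
$$\Phi_f(s)=\int_s^\infty f+\varepsilon f(s)\quad\text{(real model)},\qquad \Phi_f(s)=\sum_{k\ge0}f(s+k)\quad\text{(integer model)}.$$
This is linear in $f$, and it is nonnegative and nonincreasing in $s$.

Each server has a step size $\delta\le2/\Lambda<1/2$ and a function $p$, initially zero. Consider a job with arrival time $s$ and, on this server, rate $r$, duration $d$ and value $v=rd$. Define its *price* $P$, its *surplus* $u$ and a parameter $\gamma$ by
$$P=\Phi_p(s)-\Phi_p(s+d),\qquad u=v-P,\qquad \gamma=\frac\eta r+\frac\varepsilon d\le\frac1{32}.$$
To *place a token* of the job on the server, add to $p$ the function
$$\Delta(t)=\frac{\delta}{1+\varepsilon/d}\,\big((1-\gamma)p(t)+\gamma r\big)\,\mathbf 1[t<s+d].$$
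Since $\Delta$ is nonnegative and nonincreasing, $p$ keeps these properties and prices never decrease.

**Procedure.** Each job is given up to $N$ rounds. In a round, find the compatible server with the largest surplus. If that surplus is positive, place a token there. Otherwise, stop processing the job.

We use two elementary bounds:
$$P\ge\kappa\,p(s),\qquad P\ge p(t)/2\ \text{ for } t\ge s+\tfrac12, \tag{1}$$
$$\Delta(t)\ge\delta(1-2\gamma)\big(p(t)+\gamma r\big)\ \text{ for } t<s+d. \tag{2}$$
In the integer model, (1) follows from $P=\sum_{k<d}p(s+k)\ge p(s)$. In the real model, $P=\int_s^{s+d}p+\varepsilon(p(s)-p(s+d))$, and the integral is at least both $d\,p(s+d)$ and $p(t)/2$. Inequality (2) follows from $\varepsilon/d\le\gamma$.

### 2.2 Value and load

**Lemma 1.** If $Nc_i\delta_i\ge2$ for all $i$, then $\mathrm{OPT}\le\sum_{\text{tokens}}c_i\delta_i v$, where $i$ and $v$ are the token's server and value.

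*Proof.* We first show that every token satisfies
$$\Phi_\Delta(s)\le\delta\big((1-\gamma)P+\gamma v\big)\le\delta(v-u/2). \tag{3}$$
The second inequality holds because $u>0$ and $\gamma\le1/2$. In the integer model the first is an equality. In the real model,
$$\Phi_\Delta(s)=\frac{\delta}{1+\varepsilon/d}\Big[(1-\gamma)\big(P+\varepsilon p(s+d)\big)+\gamma r(d+\varepsilon)\Big],$$
and $p(s+d)\le P/d$ gives the claim.

Let $P_{ij}$ be the prices of job $j$ at the start of its last round, and let $\lambda_j=\max(0,\max_i(v_{ij}-P_{ij}))$. If $\lambda_j>0$, then job $j$ placed $N$ tokens, each with surplus at least $\lambda_j$. Hence $\sum_j\lambda_j\le\sum_{\text{tokens}}u/N$.

The offline jobs on server $i$ can be split into $c_i$ sets, each with pairwise disjoint intervals. Let $J$ be one such set. A token placed on $i$ at time $s$ contributes to $P_{ij}$ only if $t_j\ge s$. Its contribution is then at most $\Phi_\Delta(t_j)-\Phi_\Delta(t_j+d_{ij})$. By disjointness, these contributions sum over $j\in J$ to at most $\Phi_\Delta(s)$. Using $v_{ij}\le\lambda_j+P_{ij}$ and (3),
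$$\mathrm{OPT}\le\sum_{\text{tokens}}\Big(\frac uN+c_i\delta_i\Big(v-\frac u2\Big)\Big)\le\sum_{\text{tokens}}c_i\delta_iv.\qquad\square$$

A token *covers* time $\tau$ if $s\le\tau<s+d$.

**Lemma 2.** On each server, at most $(\Lambda+3)/\delta$ tokens cover any given time $\tau$.

*Proof.* We first show that these tokens satisfy $\sum\delta\gamma\le1$. Split them into two classes. For those with $s\le\tau-\frac12$, put $t=\tau$. For the others, put $t=\tau+\frac12$. In both classes, $s+\frac12\le t<s+d$.

Fix a class and a token in it. Let $y$ and $y'$ be the values of $p(t)$ just before and just after the token is placed. By (1), $y\le2P<2v$, and so $y'\le3v$. Also $y'\le\frac32(y+\gamma r)$, so (2) gives $y'-y\ge\frac\delta2\max(y',\gamma)$. From $y'\le3v$ we get
$$1/r\le\min(1,3D/y'),\qquad 1/d\le\min(1,3R/y').$$
With $\psi_{a,X}(y)=\min(1,\,a/y,\,3aX/y^2)$, it follows that
$$\delta\gamma\le2(y'-y)\min(1,\gamma/y')\le2(y'-y)\big(\psi_{\eta,D}(y')+\psi_{\varepsilon,R}(y')\big).$$
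The intervals $(y,y']$ within a class are disjoint, and $\psi_{a,X}$ is nonincreasing. So the class contributes at most $2\int_0^\infty(\psi_{\eta,D}+\psi_{\varepsilon,R})$. For $\ell=\ln(eX)\ge1$ and $a=1/(64\ell)$,
$$\int_0^\infty\psi_{a,X}=a\Big(2+\ln\frac{3X}a\Big)\le\frac{\ln192+2\ell}{64\ell}<\frac18 .$$
The integral is zero when $a=0$. Each class therefore contributes at most $1/2$, and $\sum\delta\gamma\le1$.

Now suppose that $n\ge1$ tokens cover $\tau$. By (2) and $\gamma r\ge\eta$, each multiplies $p(\tau)+\eta$ by at least $1+\delta(1-2\gamma)\ge(1+\delta)^{1-2\gamma}$. Just before the last of them, $p(\tau)\le p(s)<RD/\kappa$ by (1). Just after it, $p(\tau)+\eta\le2RD/\kappa$. Hence $(n-2\sum\gamma)\ln(1+\delta)\le\Lambda$. Since $\delta/\ln(1+\delta)\le1+\delta/2$,
$$n\delta\le2+(1+\delta/2)\Lambda\le\Lambda+3.\qquad\square$$

### 2.3 The algorithms

**Deterministic, for $c_i\ge\Lambda^2$.** Take $N=1$ and $\delta_i=(\Lambda+3)/c_i\le2/\Lambda$. Assign each job to the server that receives its token, if there is one. This is feasible by Lemma 2 and $(\Lambda+3)$-competitive by Lemma 1.

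**Randomized, for all capacities.** Split every server into servers of capacity one, which does not change OPT. Simulate the procedure with $N=\lceil\Lambda\rceil$ and $\delta=2/N$. Let $x_{ij}$ be $\delta$ times the number of tokens of job $j$ on server $i$. These numbers are deterministic. By construction and Lemmas 1 and 2,
$$\sum_ix_{ij}\le2,\qquad \sum_{i,j}x_{ij}v_{ij}\ge\mathrm{OPT},\qquad U_{ij}:=\sum_{k<j:\ t_k+d_{ik}>t_j}x_{ik}\le\Lambda+3.$$

Put $\Gamma=\Lambda+5$. Using fresh randomness, job $j$ picks at most one server, choosing $i$ with probability $x_{ij}/(\Gamma-U_{ij})$. These probabilities sum to at most one, because $\Gamma-U_{ij}\ge2$. The job is assigned if the chosen server is free.

By induction, $j$ is assigned to $i$ with probability exactly $x_{ij}/\Gamma$. Indeed, the events that different earlier jobs occupy $i$ at time $t_j$ are disjoint, so $i$ is free with probability $1-U_{ij}/\Gamma$. Thus $\mathbb E[\mathrm{ALG}]\ge\mathrm{OPT}/\Gamma$, which proves Theorem 1. $\square$

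## 3. Tools for the lower bounds

Fix one server of capacity $c$ and a $\Gamma$-competitive algorithm. An *offer* is a batch of $c$ identical jobs, and its value is the value of one of them. Its *mass* $x$ is $\Gamma/c$ times the expected number of its jobs that are accepted.

The mass is a deterministic function of the offers made so far. Choosing offers as a function of earlier masses therefore produces a fixed instance, so our adversary is oblivious. Announcing a time horizon does not help the algorithm: take the limit of the masses along an ultrafilter as the horizon grows.

### Positions

A *position* $\pi$ consists of a current time $t$, a finite sequence of offers that have arrived by time $t$, and a set $W$ of pairwise disjoint offers that have ended by time $t$. Its *slack* is
$$S=\sum_jx_jv_j-\sum_{j\in W}v_j .$$
For $\tau\ge t$, its *load* $U(\tau)$ is the total mass of its offers that end after $\tau$. We write $U=U(t)$. Competitiveness gives $S\ge0$, and feasibility gives $U\le\Gamma$.

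A *continuation* $\pi'$ of $\pi$ is a position obtained by appending offers that arrive at time $t$ or later, advancing the time, and adding some of the new offers to $W$. We allow $\pi'=\pi$. Primed symbols refer to $\pi'$.

Let $h_k$ be the $k$-th harmonic number. We use $\ln k\le h_k\le1+\ln k$, and $\ln\frac{b+1}{a+1}\le h_b-h_a\le\ln\frac ba$ for $a\le b$. For a positive integer $v$, define
$$G_v(\pi)=U-\frac Sv-h_v,\qquad Q(v)=\sup_\pi G_v(\pi).$$
Put $V_{\max}=\lfloor R\lfloor D\rfloor\rfloor\ge RD/4$. Then
$$\Gamma\ge\ln(RD/4)+Q(V_{\max}). \tag{4}$$

### Ladders

A *ladder* $[a,b)$ is a sequence of offers with values $a,a+1,\dots,b-1$, all arriving at the current time. An offer of value $k$ is *long* if its duration is $k$, and *short* if its duration is $\lceil k/R\rceil$. In both models, long offers are legal for $k\le D$ and short offers are legal for $k\le V_{\max}$.

Let $S_k$ be the slack after offer $k$, with $S_{a-1}$ the initial slack. Since $x_k=(S_k-S_{k-1})/k$, summation by parts gives
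$$\sum_{k=a}^{b-1}x_k=\frac{S_{b-1}}b-\frac{S_{a-1}}a+\sum_{k=a}^{b-1}\frac{S_k}{k(k+1)}. \tag{5}$$
This also holds for any sub-ladder, and it remains true if a constant is subtracted from all the $S_k$. With $\beta_k=S_k/k-1$, it gives
$$G_b(\text{end of ladder})=G_a(\text{start of ladder})+\sum_{k=a}^{b-1}\frac{\beta_k}{k+1}. \tag{6}$$

To *cash* offer $k$ means to stop the ladder after that offer, add it to $W$, and advance to its end time. The resulting slack is $k\beta_k$, so $\beta_k\ge0$. By (6), **$Q$ is nondecreasing on $\{1,\dots,V_{\max}\}$.**

### Erosion

The *erosion rate* of $\pi$ is
$$E(\pi)=\sup\Big\{\frac{S-S'}{t'-t}:\ \pi'\text{ is a continuation of }\pi,\ t'\ge t+1\Big\}.$$
Clearly $0\le E(\pi)\le S$. No new offer ends before time $t+1$, so every continuation satisfies
$$S'\ge S-E(\pi)(t'-t). \tag{7}$$

**Lemma 3.** Let $f\ge0$ be nonincreasing on $[t,\infty)$. Suppose that every continuation $\pi'$ of $\pi$ with $S'\le S$ has $E(\pi')\ge f(t')$. Then $S\ge\int_t^\infty f$.

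*Proof.* Fix $0<\alpha<1$ and start at $\pi$. While the current position $\pi'$ has $f(t')>0$, move to a continuation at a time $t''\ge t'+1$ whose slack is smaller by at least $\alpha f(t')(t''-t')\ge\alpha\int_{t'}^{t''}f$. Slack is never negative, so $S\ge\alpha\int_t^\infty f$. Let $\alpha\to1$. $\square$

## 4. Proof of Theorem 2

If $R$ is bounded, then so is $D$, and the theorem is trivial. So assume that $R$ exceeds a large absolute constant. Put $n=\lfloor\sqrt R\rfloor$. Throughout this section, $V$ is an integer with $n\le V\le V_{\max}$.

We have $\ln V\le\ln R+\ln D\le2\sqrt R$. For integers $1\le a\le n$, this gives
$$\sum_{k=a}^{V-1}\frac{\lceil k/R\rceil}{k(k+1)}\le\frac1a+\frac{\ln V}R\le\frac3a. \tag{8}$$

### 4.1 Load causes erosion

**Lemma 4.** Let $E=E(\pi)$, let $\pi'$ be a continuation of $\pi$, and put $A=S'-S+E(t'-t)$. For every integer $1\le a\le n$,
$$Q(V)+\frac SV\ge U'-h_a-\frac{A+3E}a .$$

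*Proof.* Run the short ladder $[a,V)$ from $\pi'$. Put $S_*=S'-A\le S$. Cashing offer $k$ and applying (7) gives $S_k-k\ge S_*-E\lceil k/R\rceil$. By (6) and (8),
$$Q(V)\ge U'-\frac{S'}a-h_a+S_*\Big(\frac1a-\frac1V\Big)-\frac{3E}a,$$
which implies the claim. $\square$

The next lemma is the only place where the two models differ.

**Lemma 5.** There is a number $g$, with $g=-2$ in the integer model and $g=\ln\ln R-O(1)$ in the real model with $D>1$, such that the following holds with $q(V)=Q(V)-g$. For every position $\pi$ and every real $\rho\in[1,R^{1/4}]$,
$$E(\pi)\ge\frac\rho5\Big(U(t+2)-\frac SV-q(V)-\ln\rho\Big).$$

*Proof.* Put $E=E(\pi)$ and $a=\lfloor\rho\rfloor+1$. Then $2\le a<n$, $a\ge\rho$ and $h_a\le\ln\rho+2$. It suffices to prove $Z\ge g+2$, where
$$Z=Q(V)+\frac SV-U(t+2)+h_a+\frac{5E}a .$$
Lemma 4 with $\pi'=\pi$ gives $Z\ge0$, which settles the integer model.

In the real model, run the ladder $[a,n)$ from $\pi$, giving offer $k$ the duration
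$$1+\frac{\min(D,2)-1}k .$$
These offers are legal. Their durations are at most $2$ and *strictly decreasing*. Define
$$\alpha_k=\frac{S_k-S-k+2E}k,\qquad T_k=\sum_{i=a}^{k-1}\frac{\alpha_i}{i+1}.$$
Cashing offer $k$ and applying (7) shows that $\alpha_k\ge0$. By (5), for $a\le k\le n$,
$$\sum_{i=a}^{k-1}x_i\ge\frac{S_{k-1}-S}k+h_k-h_a+T_k-\frac{2E}a. \tag{9}$$

We apply Lemma 4 in two ways. First, let $\pi'$ be the end of the ladder, and use the starting value $n$. Here $A=S_{n-1}-S$, so (9) gives
$$Z\ge T_n. \tag{10}$$

Second, obtain $\pi'$ by cashing an offer $k\in[a,n)$. The earlier offers of the ladder are still running, so (9) gives
$$U'\ge U(t+2)+h_k-h_a+T_k-2E/a.$$
Also $A\le k\alpha_k$. Put $\mu_k=1+h_n-h_{k+1}$, and use the starting value $a_k=\max(a,\lceil k/\mu_k\rceil)\le k$. Lemma 4 gives
$$Z\ge T_k-\mu_k\alpha_k+h_k-h_{a_k}. \tag{11}$$

Let $m=h_n-h_a$, which is at least $\frac18\ln R$ because $R$ is large. Every $y\in[h_k-h_a,\,h_{k+1}-h_a]$ satisfies $y\le1+\ln(k/a)\le k/a$ and $m-y\le\mu_k$. Since $k/a_k\ge\frac12\min(k/a,\mu_k)$, all such $y$ satisfy
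$$h_k-h_{a_k}\ge\ln(k/a_k)-1\ge\ln\min(y,m-y)-2 .$$

Add (10) with weight $1$ and the inequalities (11) with weights $1/(k+1)$. In the sum, the coefficient of $\alpha_i/(i+1)$ is $1+\sum_{k=i+1}^{n-1}\frac1{k+1}-\mu_i=0$. Therefore
$$(1+m)Z\ge\int_0^m\big(\ln\min(y,m-y)-2\big)\,dy=m\big(\ln(m/2)-3\big).$$
Hence $Z\ge\ln m-O(1)\ge\ln\ln R-O(1)$. $\square$

Applying Lemma 5 to the empty position with $\rho=1$ gives $q(V)\ge0$. By (4),
$$\Gamma\ge\ln(RD/4)+g+q(V_{\max}).$$
This proves Theorem 2 for bounded $D$. It remains to show, for large $D$ and $L=\ln D$, that
$$e^{q(V_{\max})}=\Omega(L). \tag{12}$$
We may assume $q(V_{\max})\le\ln L$. Then $0\le q(V)\le\ln L$ for all $V$.

### 4.2 Erosion forces $q$ to grow

Put $M=\min(R,D)^{1/4}$.

**Lemma 6.** Let $v$ be an integer with $\sqrt D\le v\le D$. Let $V\ge2v$ and $\theta=e^{-q(V)-3}$.

1. We have $\theta\ln M\le20$.
2. If $R\le D^{1/10}$, $V=2v$, and $a$ is an integer with $n\le a\le v/R$, then $q(2v)-q(a)\ge(\theta\ln M)/60$.

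*Proof.* Put
$$y=\lceil2\theta v/M\rceil,\qquad z=\lfloor\theta v\rfloor,\qquad w=h_z-h_y.$$
Since $D$ is large, $\theta v/M\ge e^{-3}D^{1/4}/L\ge3$. Hence $y\ge6$ and $w\ge\ln(M/3)\ge\frac12\ln M\ge1$.

*A common estimate.* Run a long ladder $[a,v)$, for any $a\le y$, from any position. Measure time from that moment. Put
$$b=\frac{S_{v-1}}v\ge0,\qquad T_0=\sum_{k=a}^{v-1}\frac{\beta_k}{k+1}.$$
Let $\pi'$ be a continuation of the end of the ladder, at a time $t'\le y-3$. Define the nonincreasing function
$$f(\tau)=\max\Big\{0,\ \max_{1\le\rho\le M}\frac\rho5\Big(U'(\tau+2)-\frac{S'}V-q(V)-\ln\rho\Big)\Big\}.$$
Further offers only add load, so Lemmas 5 and 3 give $S'\ge\int_{t'}^\infty f$.

Let $s\in[y,z)$ be an integer and let $\tau\in[s-3,s-2)$. The offers $s,\dots,v-1$ are still running at time $\tau+2$. By (5) and $S_{s-1}\le S_s$,
$$U'(\tau+2)\ge b-1-\beta_s+\ln\frac v{s+1}.$$
Taking $\rho=\theta v/(s+1)\in[1,M]$ gives
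$$f(\tau)\ge\frac{\theta v}{5(s+1)}\Big(b+2-\beta_s-\frac{S'}V\Big).$$
Summing over $s$,
$$\int_{y-3}^{z-3}f\ge\frac{\theta v}5\Big[w\Big(b+2-\frac{S'}V\Big)-T_0\Big]. \tag{13}$$

*Part 1.* Start from the empty position, take $a=y$, and let $\pi'$ be the end of the ladder. Then $t'=0$, $S'=bv$ and $S'/V\le b/2$.

For $0\le\tau<y-3$, (5) gives $U'(\tau+2)=b+h_v-h_y+T_0$. Take $\rho=2\theta v/y\in[1,M]$ and use $h_v-h_y\ge\ln(v/y)-1$. This gives $f(\tau)\ge\rho T_0/5$. Since $y\ge6$, we get $\int_0^{y-3}f\ge\theta vT_0/5$. Adding (13),
$$bv\ge\frac{\theta vw}5\Big(\frac b2+2\Big).$$
Thus $\theta w\le10$, which proves part 1.

*Part 2.* Now $M=R^{1/4}$ and $\theta\ge e^{-3}/L\ge e^{-3}R^{-1/2}$. Since $R$ is large and $v\ge R$,
$$y\ge2e^{-3}vR^{-3/4}\ge6v/R\ge\lceil2v/R\rceil+3 .$$
In particular, $a\le y$.

From an arbitrary position, run the long ladder $[a,v)$ and then the short ladder $[v,2v)$. Put $T=\sum_{k=a}^{2v-1}\beta_k/(k+1)\ge T_0$. As $h_{2v}-h_v\ge1/2$, some $l\in[v,2v)$ has $\beta_l\le2T$.

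Obtain $\pi'$ by cashing $l$. Then $t'\le y-3$ and $S'=l\beta_l\le4vT$, so (13) gives
$$4vT\ge\frac{\theta v}5\big[w(2-2T)-T\big].$$
If $T\le1/3$, the bracket is at least $w$, so $T\ge\theta w/20$. Otherwise $T>1/3\ge\theta w/30$, because $\theta w\le10$.

In either case, (6) shows that $G_{2v}$ at the end of the full ladder exceeds $G_a$ at its start by at least $\theta w/30$. Taking the supremum over starting positions proves part 2. $\square$

### 4.3 Proof of (12)

If $R>D^{1/10}$, apply part 1 with $v=\lfloor D\rfloor$ and $V=V_{\max}$. It gives $e^{q(V_{\max})}\ge(\ln M)/(20e^3)=\Omega(L)$.

Otherwise, put $a_0=\lceil\sqrt D\rceil$, $v_i=\lceil R\rceil a_i$ and $a_{i+1}=2v_i$. There are $\Omega(L/\ln R)$ indices $i$ with $v_i\le D$. For each of them, Lemma 6 gives
$$q(a_{i+1})-q(a_i)\ge\xi_i:=\frac{e^{-q(a_{i+1})-3}\ln M}{60},\qquad \xi_i\le\frac13 .$$
Since $1-e^{-\xi_i}\ge\xi_i/2$,
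$$e^{q(a_{i+1})}-e^{q(a_i)}\ge\frac{\ln M}{120e^3}=\Omega(\ln R).$$
Summing over $i$ and using the monotonicity of $q$ proves (12), and with it Theorem 2. $\square$

## 5. Proof of Theorem 3

For small $R$, inequality (8) fails. We replace it by an induction over scales, applied to algorithms that receive a subsidy. We work in the integer model.

A *$\sigma$-rule* is an online assignment of nonnegative masses to offers such that the modified slack
$$S=\sum_jx_jv_j-\sum_{j\in W}v_j+\sigma t$$
is nonnegative at every position. Define $G_v$ and $E$ using this slack. Identity (5) and Lemma 3 remain valid.

In this section put $\beta_k=S_k/k-1+\sigma$. An offer of value $k$ has duration at most $k$, so cashing it leaves slack at most $k\beta_k$. Hence $\beta_k\ge0$. Identity (6) becomes
$$G_b(\text{end})=G_a(\text{start})+\sum_{k=a}^{b-1}\frac{\beta_k}{k+1}-\sigma(h_b-h_a). \tag{14}$$

Put $\lambda=R_0^{1/4}$ and $\nu=\ln\lambda$. Let $K\ge8$ be sufficiently large in terms of $R_0$, and define
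$$\zeta=\frac\nu{8K},\qquad V_j=\lfloor\exp(K^j)\rfloor,\qquad \sigma_j=\frac\zeta{K^j}.$$
Implied constants below depend only on $R_0$, and not on $K$ or $j$.

**Lemma 7.** If $V_j\le D$, then every $\sigma_j$-rule has a position at time at most $V_j$ with $G_{V_j}\ge j\zeta-2$.

*Proof.* For $j=0$ we have $V_0=2$, and the empty position works.

For the step from $j$ to $j+1$, put $\ell=K^{j+1}$, $V=V_{j+1}$ and $\sigma=\zeta/\ell$. Then $\sigma_j=K\sigma$. Suppose that some $\sigma$-rule has
$$G_V<(j+1)\zeta-2\quad\text{at every position of time at most }V. \tag{15}$$

*Step 1: if a position $\pi$ satisfies $t+V_j\le V$, $S\le\zeta V$ and $U(t+V_j)\ge\nu/2$, then $E(\pi)\ge(K-1)\sigma$.*

Suppose not. Consider only the offers appended after $\pi$, and restart the clock at $t$. They form a $K\sigma$-rule, whose slack at a continuation $\pi'$ is
$$S'-S+(K-1)\sigma(t'-t)\ge0 .$$
By induction, this rule reaches $G_{V_j}\ge j\zeta-2$ within time $V_j$. Now run the long ladder $[V_j,V)$. By (14), the new rule reaches
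$$G_V\ge j\zeta-2-K\sigma\ell=j\zeta-2-\nu/8 .$$
For the original rule, the load there is larger by at least $\nu/2$, and the slack is larger by at most $S\le\zeta V$. Its $G_V$ is therefore at least $j\zeta-2+3\nu/8-\zeta$. This contradicts (15).

*Step 2: find a position with little slack and lasting load.*

A $\sigma$-rule is also a $\sigma_j$-rule, and its $\sigma$-slack is at most its $\sigma_j$-slack. By induction, it has a position at a time $t_0\le V_j$ with $G_{V_j}\ge j\zeta-2$.

From this position run the following ladder $[V_j,V)$. Choose $\lfloor\ell/(12\nu)\rfloor$ disjoint blocks of the form $[a,\lambda^3a)$ inside $[e^{\ell/4},e^{\ell/2}]$. In each block, make the offers with values in $[\lambda^2a,\lambda^3a)$ short. Make all other offers long.

By (14) and (15), $\sum\beta_k/(k+1)\le2\zeta$. Some block $[a,\lambda^3a)$ therefore contributes $O(\zeta/\ell)=O(\sigma)$ to this sum. Since $a\ge e^{K/4}$ is large, there are integers $s\in[a,\lambda a)$ and $l\in[\lambda^2a,\lambda^3a)$ with $\beta_s,\beta_l=O(\sigma)$.

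Let $v=\lceil\lambda^2a\rceil$. By (5), the long offers $s,\dots,v-1$ have total mass at least
$$(1-\sigma)\Big(1-\frac1v+h_v-h_s\Big)-(1+\beta_s)\ge\nu-O(\sigma+1/a)\ge\nu/2 .$$
None of them ends before time $t_0+a$.

Cash offer $l$. The resulting position has time at most $t_0+a/\lambda+1$, and its slack satisfies
$$S'\le l\beta_l=O(\sigma a). \tag{16}$$

*Step 3: erode this slack.*

For large $K$ we have $S'\le\zeta V$, $t_0+a\le V$ and $V_j\le e^{\ell/K}\le\sqrt a$. So Step 1 applies to every continuation with slack at most $S'$ and time less than $t_0+a-V_j$. By Lemma 3,
$$S'\ge(K-1)\sigma\,\big(a-a/\lambda-1-V_j\big)=\Omega(K\sigma a).$$
This contradicts (16) when $K$ is large. $\square$

A $\Gamma$-competitive algorithm gives a $\sigma_j$-rule for every $j$, and its true slack is at most the modified slack. For $D\ge e$, take $j=\lfloor\log_K\ln D\rfloor$, so that $V_j\le D$. Lemma 7 gives $Q(V_j)\ge j\zeta-2$. By the monotonicity of $Q$ and (4),
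$$\Gamma\ge\ln(RD/4)+\zeta\lfloor\log_K\ln D\rfloor-2 .$$
For $D<e$, use $Q(1)\ge-1$ instead. This proves Theorem 3 with $c_0=\zeta/\ln K$. $\square$
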